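\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\bS}{{\bf S}}
\newcommand{\V}{{\bf V}}
\newcommand{\MA}{{\bf MA}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cN}{{\cal N}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\QED}{\hspace{0.2in}\vrule width 6pt height 6pt depth 0pt\vspace{0.1in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Souslin Forcing and the Properties $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Martin's Axiom can be expressed by chain conditions alone. Todor\v{c}evi\'c
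and Veli\v{c}kovi\'c [TV] proved that $\MA_{\omega_1}$ holds if and only if
every ccc forcing notion has precaliber $\omega_1$. Peng [Pe] showed that
triples suffice: $\MA_{\omega_1}$ holds as soon as every ccc forcing notion has
property $K_3$. In this paper we ask what is left of these theorems when only
Souslin forcing notions are allowed. The main result is that Peng's theorem
fails for them.

We call a forcing notion $\p$ {\em Souslin} when its conditions are reals and
its domain, its order and its incompatibility relation are analytic. If all
three are Borel, we call it {\em Borel}. A subset of $\p$ is {\em $n$-linked}
if any $n$ of its members, not necessarily distinct, have a common extension in
$\p$. It is {\em centered} if it is $n$-linked for all $n$. It is
{\em $\sigma$-$n$-linked} ({\em $\sigma$-centered}) if it is a countable union
of $n$-linked (centered) sets. The forcing $\p$ has {\em property $K_n$}
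({\em precaliber $\omega_1$}) if each uncountable subset of $\p$ has an
uncountable $n$-linked (centered) subset. Thus $K_2$ is the Knaster property.

Martin's Axiom for ccc Souslin forcing notions, $\MA_{\omega_1}(Souslin)$, was
studied by Judah and Shelah in [JS]. It implies that these forcing notions have
precaliber $\omega_1$. Some such hypothesis is needed: Judah, Ros\l anowski and
Shelah [JRS] and Todor\v{c}evi\'c [To] found ccc Souslin forcing notions which
consistently fail $K_2$. Problem 4.1 of [JRS] asks for a converse. Suppose that
all subsets of size $\omega_1$ of all ccc Souslin forcing notions are
$\sigma$-centered. Does $\MA_{\omega_1}(Souslin)$ follow? In view of [Pe] one
would expect even $\sigma$-$3$-linkedness to be enough. We prove that it is not.

\begin{quotation}
\noindent{\em For $n=2$ and for $n=3$ the following is consistent, with the
continuum arbitrarily large. Every subset of size less than continuum of every
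ccc Souslin forcing notion is $\sigma$-$n$-linked, and some ccc Borel forcing
notion fails $K_{n+1}$.}
\end{quotation}

So for Souslin forcing $K_2$ does not imply $K_3$, $K_3$ does not imply $K_4$,
and neither implies Martin's Axiom, even for Borel orders. In particular, no
argument for these implications can work with Souslin orders only. The survey
[Ba] describes the history of the corresponding questions for arbitrary ccc
orders.

Section 2 develops the tool that uses definability, namely generic limits of
$\omega_1$-sequences of conditions. Section 3 describes the iteration. The
case $n=2$ is treated in section 4, where we also get that $\omega_1$ null sets
cover the line. Section 5 presents a Borel order whose conditions have to avoid
a certain configuration of four points. Section 6 is the heart of the paper. It
shows that this configuration cannot be avoided by any ccc Souslin restriction
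on triples.

In the last section we give a positive result. To each ccc Souslin $\p$ we
attach one ccc order, with analytic domain and order relation, whose having
precaliber $\omega_1$ implies $\MA_{\omega_1}(\p)$. This answers Problem 4.1 of
[JRS] positively if its hypothesis is extended to orders whose incompatibility
relation need not be analytic. We do not settle that problem in its literal
form, nor the cases $n\geq 4$ of the statement above.

Undefined notation is that of [Je]. As in [JRS], $p\leq q$ means that $q$ is
the stronger condition, so common extensions are upper bounds. For sets of
ordinals, $a<b$ means that every member of $a$ is below every member of $b$.
For distinct sequences $x,y$ we put $\Delta(x,y)=\min\{k:x(k)\neq y(k)\}$.

\section{On generic limits}

We use the following theorem of [JS].
\begin{quotation}
\noindent{\em A ccc Souslin forcing notion, reinterpreted in any forcing
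extension, is again ccc and Souslin.}
\end{quotation}
It follows that finite powers of a ccc Souslin forcing are ccc Souslin. The
statement that finitely many conditions have an upper bound is $\Sigma^1_1$,
and the statement that a countable set is predense is $\Pi^1_1$. Hence both are
absolute. Throughout this section $\p$ is a ccc Souslin forcing notion.

The first lemma is an instance of the usual construction of a perfect set of
mutually generic filters.

\begin{lemma}\label{two}
Let $\T$ be any forcing notion and let $\dot r$ be a $\T$-name for a member of
$\p$. Then every $t\in\T$ has an extension $t'$ such that $(t',t')$ forces in
$\T\times\T$ that the two values of $\dot r$ are compatible.
\end{lemma}

\Proof Otherwise every $t'\geq t$ has extensions $t_0,t_1$ such that
$(t_0,t_1)$ forces the two values to be incompatible. Take a countable
elementary submodel $\mathfrak M$ of a large $H(\chi)$ containing the objects
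mentioned. Build a tree of conditions $t_s\in\mathfrak M$, for
$s\in 2^{<\omega}$, above $t$. Arrange that $(t_{s0},t_{s1})$ forces
incompatibility, and that any two distinct conditions on level $l$ form a pair
in the first $l$ dense open subsets of $\T\times\T$ from $\mathfrak M$.

Distinct branches generate mutually $\mathfrak M$-generic filters. Membership
in $\p$ and incompatibility are $\Sigma^1_1$, so the values of $\dot r$ along
the branches form an antichain of size continuum in $\V$. This is a
contradiction. \QED

Let $\cU$ be the family of all uncountable subsets of $\omega_1$, a smaller set
being a stronger condition. We will force with $\cN$, where either $\cN=\cU$,
or $\cN=\cU\cap\mathfrak M$ for a countable elementary submodel $\mathfrak M$
of a large $H(\chi)$. In the second case $\p$, and all functions and analytic
sets to which the following remarks are applied, are assumed to be coded in
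$\mathfrak M$. In this section $\omega_1$ always means $\omega_1^{\V}$.

Let $z\subseteq\cN$ be generic over $\V$. Every ground model function
$f:\omega_1\to\omega^\omega$ has a {\em generic limit} $f(z)\in\omega^\omega$,
defined by
\[f(z)(i)=j\quad\mbox{if and only if}\quad\{\zeta:f(\zeta)(i)=j\}\in z.\]
This is the real which $f$ represents in the generic ultrapower. Analytic
properties pass to the limit:
\begin{description}
\item[(L)] if $S$ is an analytic set coded in the ground model, $N\in z$ and
$f[N]\subseteq S$, then $f(z)\in S$.
\end{description}
Indeed, write $S$ as the projection of the set of branches of a tree, and
choose witnesses $g(\zeta)$ for $\zeta\in N$. Every initial segment of
$(f(z),g(z))$ is an initial segment of some $(f(\zeta),g(\zeta))$ with
$\zeta\in N$, so it lies in the tree.

In particular, a generic limit of conditions is a condition. The next lemma
lets us return from the limit to a term of the sequence.

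\begin{lemma}\label{replace}
Let $f_i:\omega_1\to\p$, for $i<r<\omega$, be ground model functions. Let
$N\in z$ and $\gamma<\omega_1$. Suppose that in some forcing extension of
$\V[z]$ we have conditions $b_i$ such that $b_i$ is compatible with $f_i(z)$
for each $i<r$. Then there is $\zeta\in N\setminus\gamma$ such that $b_i$ is
compatible with $f_i(\zeta)$ for each $i<r$.
\end{lemma}

\Proof Passing to $\p^r$, we may assume that there is one function $f$ and one
condition $b$. In $\V$, let $D_\gamma$ be the set of conditions incompatible
with $f(\zeta)$ for all $\zeta\in N\setminus\gamma$.

These sets increase with $\gamma$, and they are eventually constant. For
otherwise we could find, for $i<\omega_1$, increasing ordinals $\gamma_i$,
points $\zeta_i\in N\cap[\gamma_i,\gamma_{i+1})$ and conditions
$q_i\in D_{\gamma_{i+1}}$ extending $f(\zeta_i)$. The $q_i$ would form an
antichain.

Let $D_{\gamma_0}$ be the eventual value and let $A$ be maximal among the
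antichains contained in it. If $\cN=\cU\cap\mathfrak M$, take
$\gamma_0,A\in\mathfrak M$. By genericity $N\setminus\gamma_0\in z$. So by (L)
the condition $f(z)$ is incompatible with every member of $A$.

We may assume $\gamma\geq\gamma_0$. Then $A\cup f[N\setminus\gamma]$ is
predense in $\V$. By the ccc, $A\cup f[C]$ is predense for some countable
$C\subseteq N\setminus\gamma$, and it remains predense in every extension. An
upper bound of $b$ and $f(z)$ is incompatible with all members of $A$. Hence it
is compatible with $f(\zeta)$ for some $\zeta\in C$. \QED

\begin{lemma}\label{irr}
Let $X\subseteq\omega_1$ be uncountable and let $p_\xi\in\p$ for $\xi\in X$.
Then there is an uncountable $Y\subseteq X$ with the following property.
Suppose that each of ${\cal F}_0,\ldots,{\cal F}_{t-1}$ is an uncountable
family of pairwise disjoint nonempty finite subsets of $Y$. Then there are
$F_0<\dots<F_{t-1}$, with $F_l\in{\cal F}_l$, such that $p_\xi$ and $p_\eta$
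are compatible whenever $\xi\in F_l$, $\eta\in F_{l'}$ and $l\neq l'$.
\end{lemma}

\Proof Write $p$ for the function $\xi\mapsto p_\xi$, extended arbitrarily to
$\omega_1$. By lemma \ref{two} there is $Y\subseteq X$ such that $(Y,Y)$ forces
in $\cU\times\cU$ that $p(\dot z)$ and $p(\dot z')$ are compatible.

Given the families, thin out each ${\cal F}_l$ to an increasing sequence of sets
$\{\xi^l_i(\nu):i<m_l\}$, $\nu<\omega_1$, of a fixed size. Put
$f^l_i(\nu)=p_{\xi^l_i(\nu)}$. Let $y_0,\ldots,y_{t-1}\subseteq\cU$ be mutually
generic. The injection $\xi^l_i$ induces an isomorphism of $\cU$ onto the part
of $\cU$ above a subset of $Y$. So for $l\neq l'$ the images of $y_l$ and
$y_{l'}$ under $\xi^l_i$ and $\xi^{l'}_j$ generate mutually generic filters
containing $Y$. Therefore $f^l_i(y_l)$ and $f^{l'}_j(y_{l'})$ are compatible.

Now use lemma \ref{replace} to replace $y_0,\ldots,y_{t-1}$, one after another,
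by ordinals $\nu_0,\ldots,\nu_{t-1}$, keeping all these finitely many
compatibilities. At each step choose the ordinal so large that its set lies
above the sets chosen before. \QED

\section{Adding linked sets}

Fix $n\geq2$. For a ccc Souslin forcing $\R$, let $\Q_n(\R)$ consist of the
finite $n$-linked subsets of $\R$, ordered by inclusion. The union of a generic
filter is an $n$-linked subset of $\R$.

Let $q=\{r_i:i<m\}\in\Q_n(\R)$ be nonempty. For every $c:n\to m$ choose an
upper bound $\hat q(c)$ of $r_{c(0)},\ldots,r_{c(n-1)}$. Then $\hat q$ belongs
to the ccc Souslin forcing $\R^{m^n}$.

\begin{lemma}\label{hat}
If $q_0,\ldots,q_l\in\Q_n(\R)$ have size $m$ and $\{\hat q_0,\ldots,\hat q_l\}$
is $n$-linked, then $q_0\cup\dots\cup q_l\in\Q_n(\R)$. Consequently $\Q_n(\R)$
is ccc.
\end{lemma}

\Proof Take $n$ members of the union. Say that the $j$-th of them has number
$c(j)$ in $q_{i_j}$. An upper bound of the conditions $\hat q_{i_j}(c)$, for
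$j<n$, extends all of them. For the last assertion, note that two compatible
conditions form an $n$-linked set. \QED

The properties which we want to preserve have a common form. A {\em mark} is a
pair $(a,\mu)$, where $a$ is a nonempty finite subset of $\omega_1$ and
$\mu<\omega_1$. A sequence $\langle(a_\xi,\mu_\xi):\xi<\omega_1\rangle$ of marks
is {\em increasing} if $a_\xi<a_\eta$ and $\mu_\xi<\mu_\eta$ whenever
$\xi<\eta$. Let $\Gamma$ be a family of finite sets of marks. A finite set
$c\subseteq\omega_1$ is {\em critical} for the sequence if
$\{(a_\xi,\mu_\xi):\xi\in c\}\in\Gamma$. We say that
\begin{itemize}
\item $\Gamma$ is {\em unavoidable} if every increasing sequence of marks has a
critical set;
\item $\Gamma$ is {\em $n$-unavoidable} if for every increasing sequence of
marks, every ccc Souslin $\p$ and all $p_\xi\in\p$ $(\xi<\omega_1)$ there is a
critical set $c$ such that $\{p_\xi:\xi\in c\}$ is $n$-linked.
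\end{itemize}

\begin{proposition}\label{iteration}
Let $\kappa>\omega_1$ be regular with $\kappa^\omega=\kappa$, and let $\Gamma$
be unavoidable. Suppose that $\Gamma$ is $n$-unavoidable in every ccc extension
in which it is unavoidable. Then there is a ccc extension in which
$2^\omega=\kappa$, $\Gamma$ is unavoidable, and every subset of size less than
$\kappa$ of every ccc Souslin forcing notion is $\sigma$-$n$-linked.
\end{proposition}

\Proof Let $\langle\p_\delta,\dot\Q_\delta:\delta<\kappa\rangle$ be a finite
support iteration, and write $\V_\delta$ for the intermediate models. By the
usual bookkeeping, each name for a code of three analytic sets is considered at
cofinally many stages. If at stage $\delta$ the code defines a ccc Souslin
forcing $\R$, we force with $\Q_n(\R)$. Otherwise we force trivially. The
iteration is ccc and forces $2^\omega=\kappa$.

Let $\R$ be ccc Souslin in $\V_\kappa$ and let $Z\subseteq\R$ have size less
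than $\kappa$. Choose $\gamma<\kappa$ such that the code of $\R$ and all
members of $Z$ are in $\V_\gamma$. By absoluteness $\R$ is ccc Souslin in
$\V_\gamma$, and hence in all later models. So $\Q_n(\R)$ is used at infinitely
many stages $\delta_i>\gamma$, $i<\omega$, and adds $n$-linked sets $L_i$
there. Since supports are finite, genericity over $\V_\gamma$ puts every member
of $\R\cap\V_\gamma$ into some $L_i$. Thus $Z$ is $\sigma$-$n$-linked.

It remains to show, by induction on $\delta\leq\kappa$, that $\Gamma$ is
unavoidable in $\V_\delta$. Suppose that a condition $q$ in a ccc forcing
forces that a given name is an increasing sequence of marks. We can choose
conditions $q_\xi\geq q$ and an increasing ground model sequence of marks such
that $q_\xi$ forces the $\xi$-th mark to be a term of the named sequence. It is
enough to find a critical set $c$ for which the $q_\xi$, $\xi\in c$, have an
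upper bound.

For the successor step, the forcing is $\Q_n(\R)$. We may assume that the
$q_\xi$ are nonempty and of equal size. Apply $n$-unavoidability to the
conditions $\hat q_\xi$, and then lemma \ref{hat}.

For limit $\delta$, the forcing is $\p_\delta$. We may assume that the supports
of the $q_\xi$ form a $\Delta$-system with root contained in some
$\gamma<\delta$. By the ccc there is a generic $G\subseteq\p_\gamma$ for which
$I=\{\xi:q_\xi\rest\gamma\in G\}$ is uncountable. By the induction hypothesis
$I$ contains a critical set $c$. The conditions $q_\xi\rest\gamma$, $\xi\in c$,
have an upper bound, and above $\gamma$ their supports are disjoint. So the
$q_\xi$, $\xi\in c$, have an upper bound. \QED

\section{On pairs and triples}

Let $T=\prod_{k<\omega}\{0,\ldots,2^{k+2}-1\}$, with the product of the uniform
measures. Say that a set $s\subseteq T$ is {\em full at $k$} if its members
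agree below $k$ and take all $2^{k+2}$ possible values at $k$. Given distinct
points $x_\mu\in T$, $\mu<\omega_1$, let $\Gamma_2$ consist of the finite sets
$C$ of marks such that $\{x_\mu:(a,\mu)\in C\}$ is full at some $k$.

If the $x_\mu$ are added by the finite support product of Cohen forcings, then
every uncountable set of them is somewhere dense. So in that case $\Gamma_2$ is
unavoidable.

\begin{lemma}\label{pairs}
If $\Gamma_2$ is unavoidable then it is $2$-unavoidable.
\end{lemma}

\Proof Let marks $(a_\xi,\mu_\xi)$ and conditions $p_\xi$ be given, and take
$Y$ from lemma \ref{irr}. After removing countably many elements we may assume
that for all $\xi\in Y$ and $l<\omega$ the set
\[Y(\xi,l)=\{\eta\in Y:x_{\mu_\eta}\rest l=x_{\mu_\xi}\rest l\}\]
is uncountable. Since $\Gamma_2$ is unavoidable, there are $k$ and
$\xi_j\in Y$, $j<2^{k+2}$, such that $\{x_{\mu_{\xi_j}}:j<2^{k+2}\}$ is full at
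$k$. Lemma \ref{irr}, applied to families of singletons, gives
$\eta_j\in Y(\xi_j,k+1)$ such that the $p_{\eta_j}$ are pairwise compatible.
The set of the $\eta_j$ is critical. \QED

Let $\p_{\rm bin}$ be the familiar order of finite binary trees. Its conditions
are the finite sets $s\subseteq T$ in which no three members agree below some
$k$ and take three different values at $k$. It is ordered by inclusion, and it
is Borel. Suppose that restriction to $l$ is one-to-one on each of two
conditions and maps them onto the same set. Then their union is a condition.
Hence $\p_{\rm bin}$ is $\sigma$-$2$-linked.

\begin{theorem}\label{K2}
Let $\kappa>\omega_1$ be regular with $\kappa^\omega=\kappa$. In some ccc
extension $2^\omega=\kappa$ and
\begin{description}
\item[(i)] every subset of size less than $\kappa$ of every ccc Souslin forcing
notion is $\sigma$-$2$-linked;
\item[(ii)] the ccc Borel forcing $\p_{\rm bin}$ fails $K_3$;
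\item[(iii)] the real line is a union of $\omega_1$ null sets.
\end{description}
\end{theorem}

\Proof Add the Cohen reals $x_\mu$, and apply lemma \ref{pairs} and proposition
\ref{iteration}. We get (i), and every uncountable set of the $x_\mu$ has a
subset which is full at some $k$. So no uncountable set of the conditions
$\{x_\mu\}$ is $3$-linked, which gives (ii).

For (iii), consider the null sets
$\{y\in T:(\exists^\infty k)\,y(k)=x_\mu(k)\}$. Suppose that $y$ belongs to
none of them. Then there are $l$ and an uncountable $U\subseteq\omega_1$ such
that the $x_\mu$, $\mu\in U$, agree below $l$ and differ from $y$ at every
$k\geq l$. No subset of $\{x_\mu:\mu\in U\}$ is full at any $k$, a
contradiction. \QED

\section{A four point example}

The argument of section 4 cannot be repeated for triples, because three points
are enough to see a ternary splitting. Instead we use two kinds of events, each
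of which is seen by two points, and forbid them to occur at the same level. As
in the examples of [JRS] and [To], every point carries a countable list of
reals.

A {\em node} is a pair $w=(x^w,\langle F^w_k:k<\omega\rangle)$, where
$x^w\in2^\omega$ and the $F^w_k$ are pairwise disjoint finite subsets of
$2^\omega$. For a finite set $s$ of nodes put
\begin{eqnarray*}
D(s)&=&\{\Delta(x^v,x^w):v,w\in s\ \&\ x^v\neq x^w\},\\
L(s)&=&\{k:(\exists v,w\in s)\ x^v\in F^w_k\}.
\end{eqnarray*}
Both sets are finite. Let $\p_{\rm sep}$ consist of all finite sets $s$ of nodes
such that $D(s)\cap L(s)=\emptyset$, ordered by inclusion. Singletons are
conditions, and subsets of conditions are conditions. So finitely many
conditions have an upper bound exactly when their union is a condition. In
particular $\p_{\rm sep}$ is Borel.

\begin{lemma}\label{sepccc}
$\p_{\rm sep}$ satisfies ccc.
\end{lemma}

\Proof Let $s_\xi$, $\xi<\omega_1$, be conditions and put
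$Z_\xi=\{x^w:w\in s_\xi\}$. We may assume that
\begin{itemize}
\item the $Z_\xi$ form a $\Delta$-system with root $Z$;
\item $D(s_\xi)=D$ and $L(s_\xi)=L$ for all $\xi$;
\item for some $K$ above all members of $D\cup L$, the set
$\{x\rest K:x\in Z_\xi\}$ does not depend on $\xi$.
\end{itemize}
Enumerate $Z_\xi\setminus Z$ as $\{x^\xi_i:i<m\}$ so that $x^\xi_i\rest K$ does
not depend on $\xi$. By considering two condensation points among the tuples
$\langle x^\xi_i:i<m\rangle$, we find disjoint uncountable sets $A,B$ and
$K'>K$ such that $x^\xi_i\rest K'\neq x^\eta_i\rest K'$ for all $\xi\in A$,
$\eta\in B$ and $i<m$. (If $m=0$ there is nothing to do.) For such $\xi,\eta$
we have
\[D(s_\xi\cup s_\eta)\subseteq D\cup[K,K').\]

Fix a countably infinite $A_0\subseteq A$. Choose $\eta\in B$ such that
$Z_\eta\setminus Z$ misses the countably many finite sets $F^w_k$ with
$k<\omega$ and $w\in\bigcup_{\xi\in A_0}s_\xi$. Then choose $\xi\in A_0$ such
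that $Z_\xi\setminus Z$ misses the finitely many sets $F^w_k$ with $k<K'$ and
$w\in s_\eta$. We get
\[L(s_\xi\cup s_\eta)\subseteq L\cup[K',\omega).\]
Hence $s_\xi\cup s_\eta$ is a condition. \QED

Suppose that we are given distinct reals $x_\mu\in2^\omega$, $\mu<\omega_1$,
and a function $e:[\omega_1]^2\to\omega$ such that for all $\beta$ and $k$ the
set $\{\alpha<\beta:e(\alpha,\beta)=k\}$ is finite. Let $\Gamma_3$ consist of
the sets
\[\{(a,\mu'),\ (b,\nu'),\ (a',\mu),\ (b',\nu)\}\]
of at most four marks such that $a<b$, $\mu\neq\nu$ and
\[e(\alpha,\beta)=\Delta(x_\mu,x_\nu)\quad\mbox{for all }\alpha\in a,\
\beta\in b.\]
Unavoidability of $\Gamma_3$ is a strong colouring property, in the style of
Galvin's colourings with constant rectangles. It can be restated as follows.
\begin{description}
\item[(*)] If $U\subseteq\omega_1$ is uncountable and $\cal A$ is an
uncountable family of pairwise disjoint nonempty finite subsets of $\omega_1$,
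then there are $a<b$ in $\cal A$ and distinct $\mu,\nu\in U$ such that $e$ is
constant on $a\times b$ with value $\Delta(x_\mu,x_\nu)$.
\end{description}

\begin{lemma}\label{notK4}
If {\rm(*)} holds then $\p_{\rm sep}$ fails $K_4$.
\end{lemma}

\Proof For $\beta<\omega_1$ let $w_\beta$ be the node with
$x^{w_\beta}=x_\beta$ and
\[F^{w_\beta}_k=\{x_\alpha:\alpha<\beta\ \&\ e(\alpha,\beta)=k\}.\]
By (*), every uncountable $U\subseteq\omega_1$ contains $\alpha<\beta$ and
$\mu\neq\nu$ with $e(\alpha,\beta)=\Delta(x_\mu,x_\nu)$. Then
$\{w_\alpha,w_\beta,w_\mu,w_\nu\}$ is not a condition. So
$\{\{w_\beta\}:\beta\in U\}$ is not $4$-linked. \QED

\begin{lemma}\label{ground}
A ccc forcing of size $\omega_1$ adds $\langle x_\mu:\mu<\omega_1\rangle$ and
$e$ as above for which {\rm(*)} holds.
\end{lemma}

\Proof A condition consists of a finite set $s\subseteq\omega_1$, an integer
$l$, sequences $t_\alpha\in2^l$ for $\alpha\in s$, and a function
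$e_s:[s]^2\to\omega$. An extension enlarges $s$ and $l$, and extends the
sequences and the function. It is subject to one restriction: if $\alpha$ is
new, $\beta$ is old and $\alpha<\beta$, then the value at $(\alpha,\beta)$ is at
least the old $l$. By density we obtain distinct reals $x_\mu$ and a total
function $e$. The restriction makes each $e(\cdot,\beta)$ finite-to-one.

Among uncountably many conditions there are two isomorphic ones, with the same
$l$ and with domains $r\cup u$ and $r\cup u'$, where $r<u<u'$. They have the
following upper bound. Give the value $l$ to all pairs in $u\times u'$. Extend
$t_\alpha$ by $0$ for $\alpha\in r\cup u$, and by $1$ for $\alpha\in u'$. Thus
the forcing is ccc.

For (*), take conditions $q_\xi$ above a given one which decide terms
$(a_\xi,\mu_\xi)$ of a named increasing sequence of marks, as in the proof of
proposition \ref{iteration}. We may assume that $a_\xi\cup\{\mu_\xi\}$ is
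contained in the domain of $q_\xi$ and lies above the root $r$, and that the
isomorphisms match the $\mu_\xi$. The upper bound of $q_\xi$ and $q_\eta$ just
described forces that $e$ has the constant value
$l=\Delta(x_{\mu_\xi},x_{\mu_\eta})$ on $a_\xi\times a_\eta$. \QED

\section{On triples and quadruples}

\begin{lemma}\label{main}
If $\Gamma_3$ is unavoidable then it is $3$-unavoidable.
\end{lemma}

\Proof Assume (*). Let $\p$ be ccc Souslin, let
$\langle(a_\xi,\mu_\xi):\xi<\omega_1\rangle$ be an increasing sequence of marks
and let $p_\xi\in\p$. Suppose, towards a contradiction, that
\begin{description}
\item[(0)] there are no $\xi<\eta$ and $\zeta\neq\theta$ such that $e$ is
constant on $a_\xi\times a_\eta$ with value
$\Delta(x_{\mu_\zeta},x_{\mu_\theta})$ and
$\{p_\xi,p_\eta,p_\zeta,p_\theta\}$ is $3$-linked.
\end{description}
From (0) we will produce an uncountable antichain in a finite power of $\p$, in
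a forcing extension.

Let $\mathfrak M$ be a countable elementary submodel containing all these
objects, and let $\cN=\cU\cap\mathfrak M$. This is a countable forcing notion.
The letters $M$ and $N$ denote members of $\cN$, and $p(\dot z)$ is the
$\cN$-name for the generic limit of $\xi\mapsto p_\xi$.

Say that $N$ {\em splits at $k$ into $N_0,N_1$} if $N_0,N_1\in\cN$ are subsets
of $N$ and $\Delta(x_{\mu_\zeta},x_{\mu_\theta})=k$ for all $\zeta\in N_0$,
$\theta\in N_1$. We need (*) in the following form.
\begin{description}
\item[(1)] Let $N\in\cN$ and let $\cal A$ be an uncountable family of pairwise
disjoint nonempty finite subsets of $\omega_1$. Then there are $a<b$ in
$\cal A$ and $k<\omega$ such that $e$ has the constant value $k$ on $a\times b$
and $N$ splits at $k$.
\end{description}
To see this, let $N[t]=\{\zeta\in N:t\subseteq x_{\mu_\zeta}\}$ for
$t\in2^{<\omega}$. These sets belong to $\mathfrak M$. Apply (*) to the set of
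all $\mu_\zeta$ such that $\zeta\in N$ lies in no countable $N[t]$. If $k$ is
the value obtained, then $N[t0]$ and $N[t1]$ are both uncountable for some
$t\in2^k$.

\medskip
\noindent{\sc Claim 1:} {\em There are an uncountable $X_0\subseteq\omega_1$ and
$N^0\in\cN$ such that for every $\xi\in X_0$ the pair $(N^0,N^0)$ forces in
$\cN\times\cN$ that $p_\xi$, $p(\dot z)$, $p(\dot z')$ have an upper bound.}
\smallskip

The condition $p(z)$ is compatible with itself. So, by lemma \ref{replace},
there are arbitrarily large $\xi<\omega_1$ for which some $N$ forces that
$p_\xi$ and $p(\dot z)$ are compatible. For such $\xi$, apply lemma \ref{two}
above $N$ to a name for an upper bound of $p_\xi$ and $p(\dot z)$. We get a
condition $N_\xi$ which works for $\xi$. Since $\cN$ is countable, uncountably
many of the $N_\xi$ are equal. This proves the claim.
\medskip

Note that $N^0$ forces that $p_\xi$ and $p(\dot z)$ are compatible, for each
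$\xi\in X_0$. Say that $N$ {\em blocks} the pair $(\xi,\eta)$ if $N$ forces that
$p_\xi$, $p_\eta$, $p(\dot z)$ have no upper bound. A pair blocked by $N$ is
blocked by every stronger condition.

\medskip
\noindent{\sc Claim 2:} {\em Let $\xi<\eta$ be in $X_0$ and let $e$ have the
constant value $k$ on $a_\xi\times a_\eta$. If $N\subseteq N^0$ splits at $k$
into $N_0,N_1$, then $N_0$ or $N_1$ blocks $(\xi,\eta)$.}
\smallskip

Otherwise, for $i=0,1$, some $N'_i\subseteq N_i$ forces that $p_\xi$, $p_\eta$,
$p(\dot z)$ have an upper bound. Take mutually generic filters $z_0\ni N'_0$
and $z_1\ni N'_1$. By Claim 1 and the choice of the $N'_i$, the set
$\{p_\xi,p_\eta,p(z_0),p(z_1)\}$ is $3$-linked.

For each pair from $\{p_\xi,p_\eta,p(z_0)\}$ choose an upper bound which is
compatible with $p(z_1)$. Lemma \ref{replace} gives $\theta\in N'_1$ such that
these three bounds are compatible with $p_\theta$. So
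$\{p_\xi,p_\eta,p(z_0),p_\theta\}$ is $3$-linked. In the same way we replace
$p(z_0)$ by $p_\zeta$ for some $\zeta\in N'_0$. By absoluteness
$\{p_\xi,p_\eta,p_\zeta,p_\theta\}$ is $3$-linked in $\V$. Also
$\Delta(x_{\mu_\zeta},x_{\mu_\theta})=k$. This contradicts (0) and proves the
claim.

\medskip
\noindent{\sc Claim 3:} {\em There are an uncountable $X_1\subseteq X_0$ and
$N^1\subseteq N^0$ which forces the following. Every uncountable family of
pairwise disjoint nonempty finite subsets of $X_1$ has members $F<F'$ such that
$p_\xi$, $p_\eta$, $p(\dot z)$ have an upper bound for all $\xi\in F$,
$\eta\in F'$.}
\smallskip

Let $z\ni N^0$ be generic and work in $\V[z]$, where $\p$ is still ccc Souslin.
For $\xi\in X_0$ choose an upper bound $r_\xi$ of $p_\xi$ and $p(z)$. Apply
lemma \ref{irr} in $\V[z]$ to the $r_\xi$, obtaining $Y\subseteq X_0$. As $\cN$
is countable, $Y$ contains an uncountable set $X_1\in\V$. The assertion about
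$X_1$ holds in $\V[z]$, so some $N^1\in z$ contained in $N^0$ forces it. This
proves the claim.
\medskip

We now describe the forcing notions which are to produce the antichain. A
{\em system} consists of a condition $M\in\cN$ and a sequence
$\langle(I_\nu,J_\nu):\nu<\omega_1\rangle$ of pairs of nonempty finite subsets
of $\omega_1$ such that
\begin{itemize}
\item $I_\nu\cup J_\nu<I_\rho\cup J_\rho$ whenever $\nu<\rho$;
\item $M$ forces that $p_\xi$, $p_\eta$, $p(\dot z)$ have an upper bound
whenever $\xi\in I_\nu$ and $\eta\in J_\nu$ for the same $\nu$.
\end{itemize}
The forcing $\bS$ associated with the system consists of the pairs $(N,F)$,
where $N\subseteq M$, $F\subseteq\omega_1$ is finite, and
\begin{quote}
for all $\nu<\rho$ in $F$, the condition $N$ blocks at least one pair in
$I_\nu\times J_\rho$.
\end{quote}
We put $(N,F)\leq(N',F')$ if $N'\subseteq N$ and $F\subseteq F'$.

\medskip
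\noindent{\sc Claim 4:} {\em The forcing associated with a system is never
ccc.}
\smallskip

Suppose that $\bS$ is ccc. Then there is a generic $G\subseteq\bS$ containing
$(M,\{\nu\})$ for all $\nu$ in an uncountable set $H\in\V[G]$. The first
coordinate of a condition can be strengthened freely. So the first coordinates
of the members of $G$ generate a filter $z\subseteq\cN$ which is generic over
$\V$ and contains $M$.

Work in $\V[G]$. We may assume that $I_\nu=\{\xi^\nu_i:i<m\}$ and
$J_\nu=\{\eta^\nu_j:j<m'\}$ for all $\nu\in H$. Choose
$c_\nu\in\p^{m\times m'}$ such that $c_\nu(i,j)$ is an upper bound of
$p_{\xi^\nu_i}$, $p_{\eta^\nu_j}$ and $p(z)$. If $\nu<\rho$ are in $H$, then
some member of $z$ blocks some pair $(\xi^\nu_i,\eta^\rho_j)$. For these $i,j$
the conditions $c_\nu(i,j)$ and $c_\rho(i,j)$ are incompatible. Thus
$\{c_\nu:\nu\in H\}$ is an uncountable antichain in $\p^{m\times m'}$. This is
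impossible, since $\p^{m\times m'}$ remains ccc in $\V[G]$. The claim is
proved.
\medskip

We finish by using the failure of the ccc for one system to construct a second
system whose forcing is ccc.

{\em The first system} has the condition $N^1$ and the pairs
$(\{\xi\},\{\xi\})$ for $\xi\in X_1$. We identify its indices with the members
of $X_1$. By Claim 4 its forcing has an uncountable antichain. We may assume
that the antichain is $\{(M,r\cup K_\nu):\nu<\omega_1\}$, with a single
$M\subseteq N^1$ and with nonempty $K_\nu\subseteq X_1$ such that
$r<K_\nu<K_\rho$ for $\nu<\rho$. Then:
\begin{description}
\item[(2)] if $\nu<\rho$ and $N\subseteq M$, then some pair in
$K_\nu\times K_\rho$ is not blocked by $N$.
\end{description}
For otherwise $(N,r\cup K_\nu\cup K_\rho)$ would extend two members of the
antichain.

{\em The second system} is made of the sets $K_\nu$. By Claim 3, for every
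$\gamma<\omega_1$ there are $\gamma<\nu<\rho$ and a condition contained in $M$
which forces that $p_\xi$, $p_\eta$, $p(\dot z)$ have an upper bound for all
$\xi\in K_\nu$, $\eta\in K_\rho$. Since $\cN$ is countable, a single
$M'\subseteq M$ does this for uncountably many pairs
$(\nu_\sigma,\rho_\sigma)$, $\sigma<\omega_1$. We may assume that
$\nu_\sigma<\rho_\sigma<\nu_\tau$ for $\sigma<\tau$. So $M'$ and the pairs
\[(I_\sigma,J_\sigma)=(K_{\nu_\sigma},K_{\rho_\sigma})\]
form a system. Let $\bS$ be its forcing. We show that $\bS$ is ccc.

Take uncountably many conditions of $\bS$. We may assume that they are
$(N,R\cup F_t)$, $t<\omega_1$, with a single $N\subseteq M'$ and with nonempty
$F_t$ such that $R<F_t<F_{t'}$ for $t<t'$. Put
\[b_t=\bigcup\{a_\xi:\xi\in I_\sigma\cup J_\sigma\mbox{ for some }
\sigma\in F_t\}.\]
Then $b_t<b_{t'}$ for $t<t'$. By (1) there are $t<t'$ and $k$ such that $e$ has
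the constant value $k$ on $b_t\times b_{t'}$ and $N$ splits at $k$, say into
$N_0,N_1$.

Let $\sigma\in F_t$ and $\tau\in F_{t'}$. We have $\nu_\sigma<\rho_\tau$. So by
(2) some pair $(\xi,\eta)\in I_\sigma\times J_\tau$ is not blocked by $N_1$. As
$e$ has the constant value $k$ on $a_\xi\times a_\eta$, Claim 2 shows that this
pair is blocked by $N_0$. Therefore $(N_0,R\cup F_t\cup F_{t'})$ belongs to
$\bS$, and it extends two of the given conditions.

Thus $\bS$ is ccc, contrary to Claim 4. \QED

The hypotheses of proposition \ref{iteration} are now verified for $\Gamma_3$
and $n=3$ in the model of lemma \ref{ground}. Together with lemmas
\ref{sepccc} and \ref{notK4}, this yields our main theorem.

\begin{theorem}\label{K3}
Let $\kappa>\omega_1$ be regular with $\kappa^\omega=\kappa$. In some ccc
extension $2^\omega=\kappa$ and
\begin{description}
\item[(i)] every subset of size less than $\kappa$ of every ccc Souslin forcing
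notion is $\sigma$-$3$-linked;
\item[(ii)] the ccc Borel forcing $\p_{\rm sep}$ fails $K_4$. \QED
\end{description}
\end{theorem}

\begin{corollary}
It is consistent that all ccc Souslin forcing notions have property $K_3$ while
$\MA_{\omega_1}$ fails for a ccc Borel forcing notion.
\end{corollary}

\Proof Work in the model of theorem \ref{K3}. Let $s_\xi$, $\xi<\omega_1$,
witness that $\p_{\rm sep}$ fails $K_4$. By the ccc, some condition $s$ forces
that uncountably many $s_\xi$ belong to the generic filter. For each
$\gamma<\omega_1$, the conditions extending some $s_\xi$ with $\xi>\gamma$ are
dense above $s$. A filter meeting all these sets would give an uncountable
centered set of the $s_\xi$. So $\MA_{\omega_1}$ fails for the part of
$\p_{\rm sep}$ above $s$. \QED

\section{On precaliber $\omega_1$}

Now we allow restrictions on arbitrarily many points. Let $\p$ be a ccc Souslin
forcing. A {\em table} is a function $w:\omega\times\omega\to\p$. Its $i$-th
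{\em row} is the set $\{w(i,k):k<\omega\}$. Through a fixed homeomorphism we
regard tables as members of $\omega^\omega$. For a set $F$ of tables let
\[\Delta_F=\{\Delta(v,w):v,w\in F\ \&\ v\neq w\},\]
and let $\delta_i(F)$, for $i<|\Delta_F|$, be the increasing enumeration of
$\Delta_F$. The idea of controlling a set through its splitting levels comes
from the treatment of towers in [TV].

Let $\p^\#$ consist of the finite sets $F$ of tables for which there is
$q\in\p$, called a {\em witness}, such that for all $w\in F$ and
$i<|\Delta_F|$ one of the following holds:
\begin{description}
\item[$\alpha$)] $q\geq w(i,k)$ for some $k\leq\delta_i(F)$;
\item[$\beta$)] $q$ is incompatible with $w(i,k)$ for all $k<\omega$.
\end{description}
The order is inclusion. Both $\p^\#$ and its order are analytic. If
$F'\subseteq F$ then $\delta_i(F')\geq\delta_i(F)$ whenever the left side is
defined. So subsets of conditions are conditions. Also, singletons are
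conditions.

\begin{lemma}
$\p^\#$ satisfies ccc.
\end{lemma}

\Proof Let $F_\xi$, $\xi<\omega_1$, be conditions of size $m$, with witnesses
$q_\xi$. Strengthen $q_\xi$ so that, for every $w\in F_\xi$ and $i<2m$, it
either extends a member of the $i$-th row of $w$ or is incompatible with all of
that row. We may assume that one integer $K$ is larger than the finitely many
indices $k$ used here and than all members of $\Delta_{F_\xi}$. We may also
assume that $\{w\rest K:w\in F_\xi\}$ does not depend on $\xi$. Then
$\Delta_{F_\xi}$ does not depend on $\xi$ either.

Choose $\xi\neq\eta$ such that $q_\xi$ and $q_\eta$ have an upper bound $q$.
The set $\Delta_{F_\xi\cup F_\eta}$ is obtained from $\Delta_{F_\xi}$ by adding
at most $m$ integers, all at least $K$. So it has fewer than $2m$ elements, the
old values $\delta_i$ are unchanged, and $q$ is a witness for
$F_\xi\cup F_\eta$. \QED

\begin{theorem}\label{precaliber}
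If $\p^\#$ has precaliber $\omega_1$ then $\MA_{\omega_1}(\p)$ holds. Hence, if
every ccc order with analytic domain and analytic order relation has precaliber
$\omega_1$, then $\MA_{\omega_1}(Souslin)$ holds.
\end{theorem}

\Proof Given $\omega_1$ dense sets, choose a family $\cal A$ of at most
$\omega_1$ maximal antichains such that each of the dense sets contains one of
them, and any two members of $\cal A$ have a common refinement in $\cal A$.

It suffices to choose $a(A)\in A$, for $A\in{\cal A}$, so that the choices are
pairwise compatible. For then $a(A')\geq a(A)$ whenever $A'$ refines $A$, so
the choices generate a filter. If $\cal A$ is countable, such choices exist. So
let ${\cal A}=\{A_\alpha:\alpha<\omega_1\}$ without repetitions.

Let $w_\beta$ be a table whose rows are exactly the $A_\alpha$ with
$\alpha\leq\beta$. By precaliber there is an uncountable set
$H\subseteq\{w_\beta:\beta<\omega_1\}$ all of whose finite subsets belong to
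$\p^\#$. Every member of $\cal A$ is a row of some table in $H$. Since $H$ is
uncountable, $\Delta_H$ is infinite.

Consider finitely many pairs $(w,i)\in H\times\omega$. Take a finite
$F\subseteq H$ which contains these tables and satisfies
$\delta_i(F)=\delta_i(H)$ for all the $i$ involved. Let $q$ be a witness for
$F$. The rows are maximal antichains, so $\beta$) never holds. Hence for each
of our pairs $q\geq w(i,k)$ for some $k\leq\delta_i(H)$.

By compactness of a product of finite sets, there are $k(w,i)\leq\delta_i(H)$,
for $(w,i)\in H\times\omega$, such that the conditions $w(i,k(w,i))$ form a
centered set. This set meets every member of $\cal A$. \QED

The incompatibility relation of $\p^\#$ is coanalytic, and we do not know how
to make it analytic in general. In the following case this can be done.

\begin{corollary}
Let $\p$ be ccc Souslin. Assume that the set of predense $\omega$-sequences in
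$\p$ and the set of finite sequences with no upper bound in $\p$ are analytic.
Then the hypothesis of Problem 4.1 of {\rm[JRS]} implies
$\MA_{\omega_1}(\p)$.
\end{corollary}

\Proof Restrict $\p^\#$ to tables with predense rows. The restricted order is
analytic and ccc, and it contains all the conditions used in the proof of
theorem \ref{precaliber}. Clause $\beta$) no longer occurs. So two conditions
are incompatible exactly when none of the finitely many selections allowed by
$\alpha$) for their union has an upper bound. This is an analytic statement.
Thus the restricted order is Souslin, and the hypothesis gives it precaliber
$\omega_1$. \QED

Besides Problem 4.1 of [JRS] itself, the following question is left open.

\begin{problem}
Is there $n\geq4$ such that $\MA_{\omega_1}(Souslin)$ follows from the
assumption that all ccc Souslin forcing notions have property $K_n$?
\end{problem}

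\bigskip
\noindent{\sc References}
\medskip

\noindent[Ba] J.~Bagaria, {\em The relative strengths of fragments of Martin's
axiom}, Annals of Pure and Applied Logic 175 (2024), 103330.
\smallskip

\noindent[Je] T.~Jech, {\em Set Theory}, third edition, Springer, Berlin 2003.
\smallskip

\noindent[JRS] H.~Judah, A.~Ros\l anowski, S.~Shelah, {\em Examples for Souslin
forcing}, Fundamenta Mathematicae 144 (1994); arXiv:math/9310224.
\smallskip

\noindent[JS] H.~Judah, S.~Shelah, {\em Souslin forcing}, Journal of Symbolic
Logic 53 (1988).
\smallskip

\noindent[Pe] Y.~Peng, {\em Fragments of Martin's axiom}, arXiv:2510.21496
(2025).
\smallskip

\noindent[To] S.~Todor\v{c}evi\'c, {\em Two examples of Borel partially ordered
sets with the countable chain condition}, Proceedings of the American
Mathematical Society 112 (1991).
\smallskip

\noindent[TV] S.~Todor\v{c}evi\'c, B.~Veli\v{c}kovi\'c, {\em Martin's axiom and
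partitions}, Compositio Mathematica 63 (1987), 391--408.

\end{document}
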